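\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ep}{\epsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\csat}{\mathrm{sat}_\circlearrowright}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\begin{document}
\title{Exact Saturation Numbers for Disjoint Edges\\ in Convex Geometric Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex geometric hypergraph is a hypergraph whose vertices are points in convex position. O'Neill and Spiro found the asymptotic saturation number of two geometrically disjoint $r$-tuples and conjectured its exact value for large $n$. We prove their conjecture, and show that the value is correct for every $n\ge 2r$. For $r\ge 3$ and $n\ge (10rs)^6$ we also determine the saturation number of $s+1$ pairwise disjoint $r$-tuples exactly, together with all extremal examples. For graphs the corresponding construction has about $sn$ edges, but we show that for large $n$ the true value is $(s/2+O(s^{3/4}))n$.
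\end{abstract}

\section{Introduction}

Let $\Om_n$ be a set of $n$ points on a circle, numbered clockwise by the elements of $\mathbb{Z}_n$. A \textit{convex geometric hypergraph} (cgh) is a family of subsets of $\Om_n$, called edges, and it is an \textit{$r$-cgh} if all edges have size $r$. Isomorphisms of cgh's are required to preserve the cyclic order. Two sets of vertices are \textit{geometrically disjoint} if their convex hulls do not meet. For Tur\'an problems in this setting, see \cite{ADMOS,FMOV,KP,Kupitz}.

Saturation problems go back to Erd\H{o}s, Hajnal and Moon \cite{EHM}. Ordered versions were considered by Pikhurko \cite{Pik} and by Bo\v{s}kovi\'c and Keszegh \cite{BK}, and the version for cgh's is due to O'Neill and Spiro \cite{OS}. For a family $\mathcal{F}$ of $r$-cgh's, an $r$-cgh is \textit{$\mathcal{F}$-saturated} if it is maximal under inclusion subject to containing no copy of a member of $\mathcal{F}$. We write $\csat(n,\mathcal{F})$ for the least number of edges of such an $r$-cgh on $\Om_n$.

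Let $M_1^{(r)}$ consist of two geometrically disjoint $r$-sets. The main theorem of \cite{OS} states that $\csat(n,M_1^{(r)})\sim\binom{n}{r-1}$ for fixed $r$, and gives the exact value for $r=2,3$. Conjecture 1 of \cite{OS} asserts that for every $r\ge3$ and all large $n$, a certain cgh $H_n^{(r)}$ is the unique smallest $M_1^{(r)}$-saturated cgh.

We describe this construction in a more general form. Deleting a nonempty set $T$ from $\Om_n$ leaves $|T|$ intervals, possibly empty, between consecutive points of $T$. We call these the \textit{gaps} of $T$. Given $r$ and $X\sub\Om_n$, an interval $J$ is \textit{$X$-short} if $|J|<r|J\cap X|$. Let
\begin{equation}\label{eq:const}
H(X)=\Big\{e\in\binom{\Om_n}{r}:\ e\cap X\ne\emptyset\ \text{ or some gap of $e$ is $X$-short}\Big\}.
\end{equation}
Then $H_n^{(r)}=H(\{0\})$. Our first result proves the conjecture, with no largeness assumption on $n$.

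\begin{thm}\label{thm:two}
For all $r\ge2$ and $n\ge 2r$,
\[\csat(n,M_1^{(r)})=|H_n^{(r)}|=\binom nr-\binom{n-r-1}{r}-r\binom{n-r-1}{r-1}.\]
Moreover, if $r\ge3$ and $n>2r$, then every $M_1^{(r)}$-saturated $r$-cgh of this size is a rotation of $H_n^{(r)}$.
\end{thm}

This covers the whole range: for $n<2r$ only the complete $r$-cgh is saturated, and for $r=2$ or $n=2r$ all saturated $r$-cgh's have equal size \cite{OS}. The proof rests on Katona's cycle lemma \cite{Katona}, and does not need the structure theorem of \cite{OS}.

We next forbid any number of disjoint edges. Let $\I_{s+1}^{(r)}$ be the family of all $r$-cgh's consisting of $s+1$ pairwise geometrically disjoint edges, so that $\I_2^{(r)}=\{M_1^{(r)}\}$. For $n\ge s(2r-1)$, call an $s$-set $X\sub\Om_n$ \textit{spread} if any two of its points are at cyclic distance at least $2r-1$, and put
\[\sigma(n,r,s)=\binom nr-\sum_{j=0}^{r}\binom sj r^j\binom{n-s(r+1)}{r-j}.\]

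\begin{thm}\label{thm:many}
Let $r\ge3$ and $s\ge1$. If $n\ge(10rs)^6$, then
\[\csat(n,\I_{s+1}^{(r)})=\sigma(n,r,s),\]
and the saturated $r$-cgh's of this size are exactly the cgh's $H(X)$ with $X$ a spread $s$-set. Further, for every $n\ge (s+1)r$,
\begin{equation}\label{eq:alln}
\csat(n,\I_{s+1}^{(r)})\ge\binom nr-\binom{n-s}{r}-\binom sr.
\end{equation}
\end{thm}

The upper bound $\sigma(n,r,s)$ holds for all $r\ge 2$ and $n\ge s(2r-1)$. With \eqref{eq:alln}, it gives $\csat(n,\I_{s+1}^{(r)})\sim s\binom n{r-1}$ whenever $r\ge3$ is fixed and $s=o(n)$.

For graphs, Kupitz \cite{Kupitz} showed that the largest $\I_{s+1}^{(2)}$-free $2$-cgh has $sn$ edges when $n>2s$; see also Keller and Perles \cite{KP}. As $\sigma(n,2,s)=sn-\binom s2$, one might expect all saturated graphs to have nearly this size. In fact they can have about half as many edges, so the hypothesis $r\ge3$ in Theorem~\ref{thm:many} is needed.

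\begin{thm}\label{thm:graph}
There is an absolute constant $C$ such that for all $s\ge 1$ and all $n$ sufficiently large in terms of $s$,
\[\frac{s}{2}\,n\le\csat(n,\I_{s+1}^{(2)})\le\Big(\frac s2+Cs^{3/4}\Big)n.\]
\end{thm}

Finally, O'Neill and Spiro found the order of magnitude of $\csat(n,F)$ for all $3$-cgh's $F$ with two edges except $S_3$, which consists of two triples sharing one vertex whose sides opposite that vertex cross. They showed $n\le \csat(n,S_3)=O(n\log n)$ and conjectured that the upper bound is of the right order \cite[Conjecture 2]{OS}. A short construction shows that the order is linear.

\begin{thm}\label{thm:S3}
For $n\ge5$ we have $\csat(n,S_3)\le 3n-8$. In particular, $\csat(n,S_3)=\Theta(n)$.
\end{thm}

\subsection*{Organization and Notation}
Section~\ref{sec:S3} contains the construction for Theorem~\ref{thm:S3}. Theorems~\ref{thm:two}, \ref{thm:many} and \ref{thm:graph} are proved in Sections~\ref{sec:two}, \ref{sec:many} and \ref{sec:graph}, respectively.

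We write $[u,w]$ for the interval running clockwise from $u$ to $w$, and use a round bracket to omit an endpoint. A \textit{$b$-interval} is an interval with $b$ vertices. Two sets are geometrically disjoint precisely when one lies in a gap of the other. A \textit{matching} always means a set of pairwise geometrically disjoint edges. When a cgh is understood, $\nu(J)$ is the largest size of a matching whose edges lie in $J$, and we shorten $\nu([u,w])$ to $\nu[u,w]$, and so on.

\section{Proof of Theorem~\ref{thm:S3}}\label{sec:S3}

The \textit{link} of a vertex $v$ in a $3$-cgh is the graph of pairs which form an edge with $v$. A $3$-cgh is $S_3$-free if and only if no link has two crossing edges.

\begin{proof}[Proof of Theorem~\ref{thm:S3}]
Let $G$ consist of the $2n-5$ sides and diagonals of a triangulation of the polygon $1,\ldots,n-1$. Let $H$ consist of the triples $\{0\}\cup g$ with $g\in G$ and the triples $\{i-1,i,i+1\}$ with $2\le i\le n-2$. Then $|H|=3n-8$. The link of $0$ is $G$. The link of $v\neq 0$ consists of pairs containing $0$ and pairs which are consecutive in $\Om_n\sm\{v\}$. Hence $H$ is $S_3$-free.

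Let $e\notin H$ be a triple. If $0\in e$, then $e\sm\{0\}$ crosses an edge of $G$. Otherwise $e=\{a,b,c\}$ with $1\le a<b<c\le n-1$ and $c-a\ge3$, so some $b'\in\{b-1,b+1\}$ satisfies $a<b'<c$. The pair $\{0,b'\}$ is in the link of $b$ and crosses $\{a,c\}$. Thus $H$ is saturated.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We begin with the construction, which we treat for all $s$ at once.

\begin{lemma}\label{lem:const}
Let $r\ge2$, $s\ge 1$ and $n\ge s(2r-1)$, and let $X$ be a spread $s$-set. Then the following hold.
\begin{enumerate}
\item[(1)] An $r$-set is in $H(X)$ if and only if it meets $X$ or contains one of the $s\binom r2$ pairs $\{x-a,x+b\}$ with $x\in X$, $a,b\ge1$ and $a+b\le r$.
\item[(2)] $H(X)$ is $\I_{s+1}^{(r)}$-saturated, and it is the only $\I_{s+1}^{(r)}$-saturated $r$-cgh which contains every $r$-interval meeting $X$.
\item[(3)] $|H(X)|=\sigma(n,r,s)$.
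\end{enumerate}
\end{lemma}

\begin{proof}
An interval with $j\ge2$ points of $X$ has at least $(j-1)(2r-1)+1\ge jr$ vertices. So the $X$-short intervals are those with exactly one point of $X$ and fewer than $r$ vertices. This gives (1), and shows that $H(X)=\bigcup_{x\in X}H(\{x\})$.

For (2), let $e,e'$ be geometrically disjoint $r$-sets and let $x\in X$. Split $\Om_n$ into intervals $J\supseteq e$ and $J'\supseteq e'$, say with $x\in J$. Then $x$ lies in a gap of $e'$ of size at least $r$, so $e'\notin H(\{x\})$. A matching therefore has at most one edge in each $H(\{x\})$, and $H(X)$ is $\I_{s+1}^{(r)}$-free.

Now let $e\notin H(X)$. Each $x\in X$ lies in a gap of $e$ of size at least $r$, and we choose an $r$-interval through $x$ inside this gap. The \textit{windows} $[x-r+1,x+r-1]$ are pairwise disjoint, so the chosen intervals together with $e$ form a matching of size $s+1$. This shows that $H(X)$ is saturated. It also shows that any $\I_{s+1}^{(r)}$-free $r$-cgh containing all $r$-intervals meeting $X$ is contained in $H(X)$, which gives (2).

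For (3), we count the subsets of the window of $x$ which contain neither $x$ nor a pair from (1), marking size by a variable $y$. Those with no point before $x$ contribute $(1+y)^{r-1}$. If the nearest point before $x$ is $x-a$, where $1\le a\le r-1$, then $r-1-a$ points before $x-a$ and $a-1$ points after $x$ may be chosen freely. In total we get
\[(1+y)^{r-1}+(r-1)y(1+y)^{r-2}=(1+ry)(1+y)^{r-2}.\]
There are $n-s(2r-1)$ vertices outside the windows. Hence the number of non-edges is the coefficient of $y^r$ in $(1+ry)^s(1+y)^{n-s(r+1)}$.
\end{proof}

The next lemma is Katona's \cite{Katona}. We include the proof because we need the case of equality.

\begin{lemma}\label{lem:katona}
Let $1\le b\le n/2$. A pairwise intersecting family of $b$-intervals of $\Om_n$ has at most $b$ members. If $b<n/2$ and equality holds, then the family consists of the $b$-intervals through one vertex.
\end{lemma}

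\begin{proof}
Let $J_i=[i,i+b-1]$, and assume $J_0$ is a member. Every other member is $J_i$ or $J_{i-b}$ for some $1\le i\le b-1$, and these two intervals are disjoint. This gives the bound, and with equality exactly one of each such pair is a member. If moreover $n>2b$ and $J_i$ is a member with $2\le i\le b-1$, then $J_{i-1-b}$ is disjoint from $J_i$, so $J_{i-1}$ is a member. Thus the family is $\{J_{j+1-b},\ldots,J_j\}$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The upper bound and the formula for $|H_n^{(r)}|$ are the case $s=1$ of Lemma~\ref{lem:const}. Let $H$ be $M_1^{(r)}$-saturated, and let $\ell_b$ be the number of $b$-intervals which contain an edge of $H$. Any two intervals containing edges intersect. By Lemma~\ref{lem:katona}, and by pairing intervals with their complements,
\[\ell_b\le b\quad\text{and}\quad \ell_b+\ell_{n-b}\le n\qquad\text{for } 1\le b\le n/2.\]

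Since $H$ is saturated, an $r$-set is a non-edge if and only if one of its gaps contains an edge. This gap is unique, and its size $b$ satisfies $r\le b\le n-r$. A given $b$-interval is a gap of exactly $c_b=\binom{n-b-2}{r-2}$ sets of size $r$. Therefore
\[\binom nr-|H|=\sum_{b=r}^{n-r}c_b\ell_b.\]
For $r\le b<n/2$ we have $c_b\ge c_{n-b}$, and so
\begin{equation}\label{eq:pair}
c_b\ell_b+c_{n-b}\ell_{n-b}=(c_b-c_{n-b})\ell_b+c_{n-b}(\ell_b+\ell_{n-b})\le bc_b+(n-b)c_{n-b}.
\end{equation}
Together with $\ell_{n/2}\le n/2$ for even $n$, this shows that $H$ has at most $\sum_{b=r}^{n-r}bc_b$ non-edges. This sum counts the $r$-sets with a gap of size at least $r$ through $0$, which are the non-edges of $H_n^{(r)}$. Hence $|H|\ge|H_n^{(r)}|$.

Suppose that equality holds, with $r\ge3$ and $n>2r$. Then $c_r\ge r-1>1=c_{n-r}$, so equality in \eqref{eq:pair} forces $\ell_r=r$. By Lemma~\ref{lem:katona}, all $r$-intervals through some vertex $x$ are edges, and Lemma~\ref{lem:const}(2) gives $H=H(\{x\})$.
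\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

We first show that for each vertex $z$, a saturated cgh contains all edges through $z$ of $H(X(z))$, for a suitable $s$-set $X(z)$. We then show that in a smallest saturated cgh most of the sets $X(z)$ are equal to a single set $X$, and compare the cgh with $H(X)$.

\subsection{The sets $X(z)$}\label{ss:local}
In this subsection $r\ge2$, $n\ge(s+1)r$, and $H$ is $\I_{s+1}^{(r)}$-saturated. For a nonempty set $T$, the sum of $\nu(J)$ over the gaps $J$ of $T$ is at most $s$. Call $T$ \textit{free} if this sum equals $s$, and \textit{blocked} otherwise. Supersets of blocked sets are blocked. Since $H$ is saturated, its edges are exactly the blocked $r$-sets.

If $\{z\}$ is free, let
\[X(z)=\{w\ne z:\ \nu(z,w]>\nu(z,w)\}.\]
Adding a vertex to an interval raises $\nu$ by at most one, so $|X(z)\cap(z,w]|=\nu(z,w]$ for all $w\ne z$, and $|X(z)|=s$. If $\{z\}$ is blocked, let $X(z)$ be any $s$-subset of $\Om_n\sm\{z\}$. These sets play a role similar to that of the nearest neighbors $\lambda(v),\rho(v)$ in \cite{OS}.

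\begin{lemma}\label{lem:local}
If $T$ is free and $z\in T$, then $T\cap X(z)=\emptyset$, and $\nu(J)=|J\cap X(z)|$ for every gap $J$ of $T$. Consequently, for every vertex $z$:
\begin{enumerate}
\item[(1)] the pair $\{z,w\}$ is blocked for each $w\in X(z)$;
\item[(2)] every edge of $H(X(z))$ containing $z$ is an edge of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in T\sm\{z\}$, and let $a$ be the sum of $\nu(J)$ over the gaps of $T$ between $z$ and $u$. Then $\nu(u,z)\ge s-a$, so
\[a\le\nu(z,u)\le\nu(z,u]\le s-\nu(u,z)\le a.\]
Thus $u\notin X(z)$ and $a=|X(z)\cap(z,u)|$. Taking differences over consecutive points of $T$, and using $|X(z)|=s$ for the last gap, gives the first statement. Part (1) follows at once, and (2) follows because $|J|\ge r\nu(J)$.
\end{proof}

Gan, Loh and Sudakov \cite{GLS} proved that if $r\ge3$ and $s\le n/2$, then an $n$-vertex graph of minimum degree at least $s$ has at most $\binom{n-s}r+\binom sr$ independent $r$-sets. By Lemma~\ref{lem:local}(1), the graph of blocked pairs has minimum degree at least $s$, and each non-edge of $H$ is independent in this graph. This proves \eqref{eq:alln}.

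\subsection{The exact value}
For the rest of this section $r\ge3$ and $n\ge(10rs)^6$. Write $\sigma=\sigma(n,r,s)$ and $q=s\binom r2$. Lemma~\ref{lem:const} gives
\begin{equation}\label{eq:sigma}
\sigma\le\binom nr-\binom{n-s}r+q\binom{n-s-2}{r-2}\le s\Big(1+\frac{r^3}n\Big)\binom{n-1}{r-1}.
\end{equation}
We first check that spread sets minimize $|H(X)|$.

\begin{lemma}\label{lem:nonspread}
If an $s$-set $X$ is not spread, then $|H(X)|\ge\sigma+\frac12\binom{n-s-2}{r-2}$.
\end{lemma}

\begin{proof}
We claim that there are at least $q+1$ intervals $(u,w)$ which are $X$-short and have $u,w\notin X$. Extend $X$ periodically to $\mathbb{Z}$, and define $f:\mathbb{Z}\to\mathbb{Z}$ by $f(0)=0$ and
\[f(v)-f(v-1)=\begin{cases}1 & v\notin X,\\ 1-r & v\in X.\end{cases}\]
Then $f(v)\to\pm\infty$ as $v\to\pm\infty$, and $f(w-1)-f(u)=|(u,w)|-r|(u,w)\cap X|$ for $u<w$. As $n>2rs$, this quantity is negative only if $(u,w)$ has fewer than $rs$ points, and then $(u,w)$ represents an $X$-short interval of $\Om_n$.

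Take $x\in X$ and integers $i,j$ with $f(x)<j\le i\le f(x-1)$. There are $q$ such triples $(x,i,j)$ in one period. Let $u$ be the last point before $x$ with $f(u-1)<i$, and let $w$ be the first point after $x$ with $f(w)\ge j$. Then $u,w\notin X$, $f(u)=i$ and $f(w)=j$, so $(u,w)$ is $X$-short. We can recover $x$ in two ways: it is the first $v>u$ with $f(v)<f(u)$, and it is the last $v<w$ with $f(v-1)\ge f(w)$. In particular, we have obtained $q$ distinct intervals of $\Om_n$.

Since $X$ is not spread, there is an $X$-short interval $[x,x']$ with distinct $x,x'\in X$ and $x-1,x'+1\notin X$. Indeed, take a maximal run of at least two consecutive vertices in $X$ if there is one, and otherwise take two points of $X$ at distance at most $2r-2$. For $(u,w)=(x-1,x'+1)$ the two recovery rules give $x$ and $x'$ respectively, so this interval was not obtained above. This proves the claim.

If an $r$-set avoids $X$ and contains both endpoints of an $X$-short interval $(u,w)$, then one of its gaps inside $(u,w)$ is $X$-short. Our $q+1$ intervals have distinct pairs of endpoints, so inclusion--exclusion gives
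\[|H(X)|\ge\binom nr-\binom{n-s}r+(q+1)\binom{n-s-2}{r-2}-\binom{q+1}2\binom{n-s-3}{r-3}.\]
The result follows from \eqref{eq:sigma}, since $\binom{q+1}{2}\frac{r-2}{n-s-2}\le\frac12$.
\end{proof}

From now on, fix an $\I_{s+1}^{(r)}$-saturated $H$ with $|H|\le\sigma$.

\begin{prop}\label{prop:stable}
There is an $s$-set $X$ such that $X(z)=X$ for all but at most $n/(200s)$ vertices $z$.
\end{prop}

\begin{proof}
Let $\ep=1/(1000rs^2)$ and $K=4rs/\ep$. By \eqref{eq:sigma}, the proportion of $r$-sets which are blocked is at most $2rs/n$. Supersets of blocked sets are blocked and $r\ge3$, so the same bound holds for triples. Thus for some vertex $z_0$ there are at most $2rsn$ ordered pairs $(z,w)$ such that $\{z_0,z,w\}$ is a blocked triple. Call $z\ne z_0$ \textit{typical} if $\{z_0,z\}$ lies in fewer than $K$ blocked triples. At most $\ep n/2$ vertices other than $z_0$ are not typical.

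Let $B$ be the set of vertices at distance less than $K$ from $X(z_0)$. We claim that $X(z)\sub B$ for typical $z$. Let $F$ be the set of $v$ for which $\{z_0,z\}\cup\{v\}$ is free. As $K<n-2$, we have $z_0,z\in F$ and $|\Om_n\sm F|<K$. By Lemma~\ref{lem:local}, $F$ avoids $X(z_0)\cup X(z)$, and for each $v\in F\sm\{z_0\}$ the interval $(z_0,v)$ contains equally many points of $X(z_0)$ and $X(z)$. Both sets have size $s$, so every gap of $F$ contains equally many points of the two sets. These gaps have fewer than $K$ vertices, which proves the claim.

Let $A$ be the set of typical vertices outside $B$. Since $n\ge 16\cdot 10^6r^3s^6=4Ks/\ep$, we have
\[|A|\ge n-\ep n/2-2Ks\ge(1-\ep)n.\]
Let $\theta$ be the proportion of $(r-1)$-subsets of $A$ on which $z\mapsto X(z)$ is not constant. For each $(r-1)$-set $T\sub A$ and each $w\in\bigcup_{z\in T}X(z)$, the set $T\cup\{w\}$ is an edge by Lemma~\ref{lem:local}(1). These edges are distinct, since $w$ is the only vertex of $T\cup\{w\}$ in $B$. Hence
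\[(s+\theta)(1-2r\ep)\binom{n-1}{r-1}\le(s+\theta)\binom{|A|}{r-1}\le|H|\le s(1+r\ep)\binom{n-1}{r-1},\]
where the last step uses \eqref{eq:sigma}. It follows that $\theta\le4rs\ep$. As $r-1\ge2$, the proportion of pairs $\{z,z'\}\sub A$ with $X(z)\ne X(z')$ is at most $\theta$. So for some $z\in A$, at most $(\ep+\theta)n\le n/(200s)$ vertices $z'\in\Om_n$ have $X(z')\ne X(z)$.
\end{proof}

Fix this set $X$. Call a blocked pair $\{u,w\}$ \textit{new} if it avoids $X$ and neither $(u,w)$ nor $(w,u)$ is $X$-short.

\begin{prop}\label{prop:nonew}
The set $X$ is spread, and there are no new pairs.
\end{prop}

\begin{proof}
Let $R=\{z:X(z)\ne X\}$, and let $N$ be the set of vertices at distance at most $rs$ from $X$. Then $|R|\le n/(200s)$ and $|N|\le3rs^2\le r^2s^2$. An $X$-short interval $(u,w)$ meets $X$ and has fewer than $rs$ vertices. So it has $u,w\in N$, and there are at most $r^2s^3$ such intervals. Put
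\[Q=\Om_n\sm(R\cup N),\qquad m=\binom{|Q|-2}{r-2},\]
and note that $|Q|-2\ge n/2$ and $0<m\le\binom{n-s-2}{r-2}$.

By Lemma~\ref{lem:local}(2), each member of $H(X)\sm H$ lies inside $R$. It contains either a point of $X$ or both endpoints of an $X$-short interval, so
\begin{equation}\label{eq:loss}
|H(X)\sm H|\le(s|R|+r^2s^3)\binom{|R|}{r-2}\le(s|R|+r^2s^3)\frac{2|R|}{n}\,m\le\frac{|R|+r^2s^2}{100}\,m.
\end{equation}

On the other hand, a new pair $\{u,w\}$ together with any $r-2$ further vertices of $Q$ forms an edge of $H$. This edge is not in $H(X)$: it avoids $X$, and an $X$-short gap would have both endpoints in $N$, and so would be $(u,w)$ or $(w,u)$. Thus each new pair gives at least $m$ edges of $H\sm H(X)$. Every $z\in R\sm N$ lies in a new pair $\{z,w\}$ with $w\in X(z)\sm X$, and each of the resulting edges has at most two vertices in $R$. Therefore
\[|H\sm H(X)|\ge\tfrac12|R\sm N|\,m.\]

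Lemmas~\ref{lem:const} and \ref{lem:nonspread} give $|H|\le\sigma\le|H(X)|$. Comparing the last two displays, we get $|R|-r^2s^2\le(|R|+r^2s^2)/50$, so $|R|\le2r^2s^2$. The middle inequality of \eqref{eq:loss} now gives
\[|H(X)\sm H|\le\frac{12r^4s^5}{n}\,m<\frac m2,\qquad\text{so}\qquad \sigma\ge|H|>|H(X)|+|H\sm H(X)|-\frac m2.\]
By Lemma~\ref{lem:nonspread}, $X$ is spread. Also $|H\sm H(X)|<m/2$, so there is no new pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Inequality \eqref{eq:alln} was proved in Subsection~\ref{ss:local}. By Lemma~\ref{lem:const}, it remains to show that $H$ contains every $r$-interval meeting $X$, since then $H=H(X)$.

Let $x\in X$ and $z=x-a$ with $1\le a\le r-1$. By Proposition~\ref{prop:nonew}, every blocked pair avoiding $X$ is one of the pairs in Lemma~\ref{lem:const}(1). As the windows are disjoint, $\{z,w\}$ can be blocked only for $w\in X\cup(x,z+r]$. In particular $\{z\}$ is free, and $X(z)\sub X\cup(x,z+r]$. The interval $(z,z+r)$ is too small to contain an edge, so it contains no point of $X(z)$. Hence $X(z)\sub(X\sm\{x\})\cup\{z+r\}$, and comparing sizes gives $z+r\in X(z)$. This means that $(z,z+r]$ is an edge.

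We have found all $r$-intervals through $x$ except $[x-r+1,x]$. The conclusion of Proposition~\ref{prop:nonew} is unchanged by reversing the orientation of the circle, and the reversed argument supplies this last interval.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

When $r=2$ the blocked pairs are the edges, so the lower bound is immediate from Lemma~\ref{lem:local}(1). For the upper bound we construct a graph all of whose $\I_{s+1}^{(2)}$-free supergraphs are small, using the following refinement of Kupitz's bound.

\begin{lemma}\label{lem:heavy}
Let $G$ be an $\I_{s+1}^{(2)}$-free $2$-cgh on $\Om_n$. Call a pair $\{u,w\}$ heavy if $\nu[u,w]+\nu[w,u]\ge s+2$. If there are $P$ heavy pairs, then $|G|\le sn-P$.
\end{lemma}

\begin{proof}
For distinct $u,w$ let $c(u,w)=\nu[u,w]-\nu(u,w)\ge0$. Let $V_b$ be the sum of $\nu$ over the $b$-intervals, one for each of the $n$ starting points. Summing over ordered pairs,
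\[\sum_{u\neq w}c(u,w)=\sum_{b=2}^n(V_b-V_{b-2})=V_n+V_{n-1}\le2sn.\]
If $\{u,w\}$ is an edge, then $c(u,w)\ge1$. If it is heavy, then $c(u,w)\ge2$, because $\nu(u,w)\le s-\nu[w,u]$. So the sum is at least $2|G|+2P$.
\end{proof}

Let $k,t,L$ be positive integers. We define a graph $G_0$ whose vertex set is divided into $N=2k(t+1)$ intervals, called \textit{sites}. Of these, $2k$ are \textit{hubs} $Y_0,\ldots,Y_{2k-1}$, in clockwise order and with indices modulo $2k$. Between $Y_a$ and $Y_{a+1}$ lie $t$ \textit{clusters}, which form \textit{sector} $a$. A cluster has $L$ vertices, labeled $1,\ldots,L$ clockwise. A hub has $4k$ vertices of each label $1,\ldots,L$, with labels nondecreasing clockwise. For a cluster $U$ in sector $a$ and a hub $Y$, let
\[\delta(U,Y)=\begin{cases}k & Y\in\{Y_{a+1},\ldots,Y_{a+k}\},\\ 0 & Y\in\{Y_{a-k+1},\ldots,Y_a\}.\end{cases}\]
Join a vertex of $U$ with label $p$ to a vertex of $Y$ with label $i$ whenever
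\begin{equation}\label{eq:adj}
\delta(U,Y)<p-i\le\delta(U,Y)+2k.
\end{equation}
There are no other edges. Put $s_0=2k(N-1)$.

\begin{lemma}\label{lem:G0upper}
Every matching of $G_0$ has at most $s_0$ edges.
\end{lemma}

\begin{proof}
Let $M$ be a matching, and let $\Gamma$ be the graph on the sites in which two sites are adjacent if an edge of $M$ joins them. Then $\Gamma$ is bipartite, and it has no crossings when the sites are drawn as points on a circle. Its blocks $B$ (bridges and maximal $2$-connected subgraphs) satisfy $\sum_B(|V(B)|-1)\le N-1$. So it suffices to show that the set $M_B$ of edges of $M$ lying over a block $B$ has size at most $2k(|V(B)|-1)$. We use the following fact: if two edges of $M$ leave the same site, then the one which starts later in the site ends earlier, going clockwise from that site.

Suppose $B$ is a bridge between a cluster $U$ and a hub. Let $p\le p'$ be the first and last labels used by $M_B$ in $U$, and let $i,i'$ be the hub labels matched to them. Then $i'\le i$, so \eqref{eq:adj} gives $p'-p<2k$. Thus $|M_B|\le2k$.

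Suppose $B$ is $2$-connected. In a $2$-connected graph drawn without crossings on points in convex position, consecutive vertices are adjacent. Hence the sites of $B$, in clockwise order, are $U_1,Z_1,\ldots,U_j,Z_j$, where $j\ge2$, the $U_a$ are clusters and the $Z_a$ are hubs. The last vertex used by $M_B$ in $U_a$ is matched to $Z_a$, say to label $i_a$. The first vertex used by $M_B$ in $U_{a+1}$ is also matched to $Z_a$, say to label $i'_a$. These two edges are geometrically disjoint, so $i_a\le i'_a$. By \eqref{eq:adj}, the labels used by $M_B$ in $U_a$ are larger than $i'_{a-1}$ and at most $i_a+3k$. With indices modulo $j$,
\[|M_B|\le\sum_{a=1}^j(i_a+3k-i'_{a-1})\le3kj\le2k(2j-1).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:G0lower}
Let $u,w$ lie in clusters $U,W$ of different sectors and have labels $p,q$, where $|p-q|<k$ and $N+7k<p,q\le L-N-7k$. Then $\nu[u,w]+\nu[w,u]\ge s_0+2$ in $G_0$.
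\end{lemma}

\begin{proof}
Say $U$ is in sector $a$ and $W$ is in sector $a+d$, with $1\le d\le2k-1$. The hub $Y=Y_{a+\min(d,k)}$ lies in $(u,w)$ and has $\delta(U,Y)=k$ and $\delta(W,Y)=0$.

For a cluster $V$, a hub $Z$ and a label $i$, the \textit{$i$-bundle} from $V$ to $Z$ is the matching of $2k$ nested edges which joins the $2k$ vertices of $V$ permitted by \eqref{eq:adj} to the first $2k$ vertices of label $i$ in $Z$. Now set $i=p-k-1$, so that $2\le q-i\le2k$, and take the following edges.
\begin{enumerate}
\item[(1)] The $i$-bundle from $U$ to $Y$, which uses the labels $p,\ldots,p+2k-1$ of $U$.
\item[(2)] The $q-i$ nested edges joining the labels $i+1,\ldots,q$ of $W$ to the last $q-i$ vertices of label $i$ in $Y$.
\item[(3)] For the $j$th cluster $V$ between $U$ and $Y$, counted from $U$, the $(i-j)$-bundle from $V$ to $Y$. If the site just before $V$ is a hub $Z$, also the $(i-j-4k)$-bundle from $V$ to $Z$.
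\item[(4)] For the $j$th cluster $V$ between $Y$ and $W$, counted from $W$, the $(i+j)$-bundle from $V$ to $Y$. If the site just after $V$ is a hub $Z$, also the $(i+j+4k)$-bundle from $V$ to $Z$.
\end{enumerate}
The bounds on $p$ ensure that all of these labels exist, and all of the edges lie in $[u,w]$. The edges at $Y$ form two nested families, one on each side, and in $Y$ the first family precedes the second. A bundle from $V$ to $Z$ in (3) uses labels of $V$ smaller than those joined to $Y$, and in (4) it uses larger ones. So each such bundle lies in an interval which meets no other chosen edge. The chosen edges therefore form a matching.

Let $N_1$ be the number of sites strictly between $U$ and $W$, going clockwise. We have taken one bundle for each of these sites, with (1) accounting for $Y$. Thus $\nu[u,w]\ge2kN_1+q-p+k+1$. Exchanging $u$ and $w$ gives $\nu[w,u]\ge2k(N-2-N_1)+p-q+k+1$, and these two bounds add up to $s_0+2$.
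\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Lemma~\ref{lem:heavy} gives the upper bound $sn$, so by enlarging $C$ we may assume that $s$ is large. Let $k=\lfloor s^{1/4}\rfloor$, and take $t$ largest with $s_0\le s$. Then $s-s_0<4k^2$ and $4k^2t\ge s-8k^2$, so $t\ge k^2/4-2$. The graph $G_0$ has $2k(t+4k)L$ vertices, and we take $L$ largest such that this is at most $n-2(s-s_0)$. Insert the remaining vertices between two consecutive sites, and place on them $s-s_0$ disjoint edges, each joining two consecutive vertices.

By Lemma~\ref{lem:G0upper} the resulting graph is $\I_{s+1}^{(2)}$-free. Extend it to a saturated graph $G$. For a pair $\{u,w\}$ as in Lemma~\ref{lem:G0lower}, each inserted edge can be added to one of the two matchings found there, so the pair is heavy in $G$. There are $2ktL-O_s(1)=(1-O(1/k))n-O_s(1)$ choices of $u$ which have $2k-1$ such partners $w$ in each of the $(2k-1)t$ clusters of other sectors. Since $(2k-1)^2t\ge(1-O(1/k))s$, for large $n$ the graph $G$ has at least $(1-O(1/k))sn/2$ heavy pairs. Lemma~\ref{lem:heavy} now gives $|G|\le(s/2+O(s^{3/4}))n$.
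\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:two} holds for every $n\ge2r$, whereas for $s\ge2$ we have found the exact value only when $n\ge(10rs)^6$. For $s(2r-1)\le n<(10rs)^6$ we have only the lower bound \eqref{eq:alln} and the upper bound $\sigma(n,r,s)$.

\begin{question}
For each $r\ge3$, is there a constant $C_r$ such that $\csat(n,\I_{s+1}^{(r)})=\sigma(n,r,s)$ whenever $n\ge C_rs$?
\end{question}

For graphs, Theorem~\ref{thm:graph} identifies the coefficient of $n$ only asymptotically in $s$.

\begin{question}
Does $\csat(n,\I_{s+1}^{(2)})/n$ converge for each fixed $s$, and if so, by how much does the limit exceed $s/2$?
\end{question}

\end{document}
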